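\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\la{\langle}
\def\ra{\rangle}
\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CV{{\mathcal V}}
\def\CW{{\mathcal W}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\zero{{\mathbf 0}}

\begin{document}

\title[Approximation in Sobolev spaces on a triangle]
{A short proof of sharp approximation in Sobolev spaces on a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Xu obtained sharp error estimates, in $W_2^1$ and $W_2^2$ on a triangle, for the partial
sums of Fourier expansions in Sobolev orthogonal polynomials. We give a short proof that uses
no orthogonal basis and works in $W_2^s$ for every positive integer $s$. The first part shows,
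by continuation in the parameters of the Jacobi weight, that the derivatives of the error are
orthogonal to polynomials of low degree in ordinary weighted $L^2$ spaces. The second part
deduces the estimates from the first order Jackson inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main results of Xu \cite{X} on simultaneous approximation
of a function and its derivatives by polynomials on a triangle, and extends them to derivatives
of any order.

\subsection{Background}
The problem is already visible on an interval. The partial sums of the Legendre series of $f$
are optimal in $L^2$, but their derivatives do not converge at the optimal rate unless the norm
is weighted. To approximate the first $s$ derivatives as well, one integrates $s$ times a partial
sum of the Legendre series of $f^{(s)}$. This amounts to expanding $f$ in Jacobi polynomials with
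parameters $(-s,-s)$, which are orthogonal for an inner product containing derivatives; see
\cite[Section 3]{X}. The counterpart on the unit ball is due to Li and Xu \cite{LX}.

On the triangle, Li and Shen \cite{LS} treated $s=1$ for functions that vanish on the boundary,
and Akta\c{s} and Xu \cite{AX} found Sobolev inner products for the Jacobi polynomials with
parameters equal to $-1$. Xu \cite{X} then proved sharp estimates for $s=1$ and $s=2$ without
boundary conditions, and left $s\ge 3$ open. His proof builds inner products for six types of
parameter triples, each with three bases, and compares Fourier coefficients through connection
formulas obtained with the help of computer algebra. Feng, Krattenthaler and Xu \cite{FKX} later
used the same explicit basis to estimate best approximation for parameters greater than $-1$.
We know of no other proof of the theorems of \cite{X}.

\subsection{Main results}
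Let $\triangle=\{(x,y):x,y\ge0,\ x+y\le1\}$ and $(x_1,x_2,x_3)=(x,y,1-x-y)$, and let $v_k$ be the
vertex where $x_k=1$. For $a\in\RR^3$ put
$$
  \varpi_a=x_1^{a_1}x_2^{a_2}x_3^{a_3},\qquad |a|=a_1+a_2+a_3 .
$$
Inequalities between vectors are componentwise, $\one=(1,1,1)$, and $e_1,e_2,e_3$ are the unit
vectors. For $a\in\NN_0^3$, let $\la\cdot,\cdot\ra_a$ and $\|\cdot\|_a$ be the inner product and norm
of $L^2(\varpi_a)$ on $\triangle$, and write $\|\cdot\|=\|\cdot\|_\zero$. Let $\Pi_N$ be the space of
polynomials of degree at most $N$, with $\Pi_{-1}=\{0\}$, and let
$E_N(u)_a=\inf_{p\in\Pi_N}\|u-p\|_a$. The usual Sobolev space of order $s$ is denoted by $W_2^s$.

Let $\partial_1,\partial_2$ be the partial derivatives and $\partial_3=\partial_2-\partial_1$. We number
these derivatives so that $D_k$ is parallel to the side $x_k=0$:
$$
 D_1=\partial_2,\quad D_2=-\partial_1,\quad D_3=-\partial_3;\qquad
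 Q_1=D_2D_3,\quad Q_2=D_3D_1,\quad Q_3=D_1D_2 .
$$
In multi-index notation, $Q^a=D^{|a|\one-a}$. Since $D_1+D_2+D_3=0$,
\begin{equation}\label{eq:square}
  D_l^2=-\sum_{k\ne l}Q_k,\qquad l=1,2,3 .
\end{equation}

\begin{defn}
For $r\in\NN$, let $\CW_2^{2r}$ consist of those $f\in L^2$ with $Q^af\in L^2(\varpi_a)$ for all
$a\in\NN_0^3$, $|a|=r$. Put
$$
  [f]_r=\sum_{|a|=r}\|Q^af\|_a,\qquad \CE_N^{(2r)}(f)=\sum_{|a|=r}E_N(Q^af)_a .
$$
The norm of $\CW_2^{2r}$ is $\|f\|+[f]_r$.
\end{defn}

As $Q^a=\pm\partial_1^{r-a_2}\partial_2^{r-a_1}\partial_3^{r-a_3}$, the quantity $\CE_N^{(2r)}$ is the one in
\cite{X}. The space $\CW_2^{2r}$ of \cite{X} is defined with additional conditions on derivatives of
lower order, so it is contained in ours. By \eqref{eq:square}, the $Q^a$ with $|a|=r$ span all
derivatives of order $2r$. Hence $[f]_r=0$ only if $f\in\Pi_{2r-1}$.

The approximating polynomial $S_n^{-s}f\in\Pi_n$ is the $n$-th Fourier partial sum for any of
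the Sobolev inner products of Section~\ref{sec:sob}. For $s=1,2$ it is the partial sum
$S_n^{-s,-s,-s}f$ of \cite{X}.

\begin{thm}\label{thm:main}
Let $r\ge s\ge1$ and $n\ge\max\{2r,3s-2\}$ be integers. If $f\in\CW_2^{2r}$, then $f\in W_2^s$ and
\begin{equation}\label{eq:main}
  \|D^bf-D^bS_n^{-s}f\|\le c\,n^{|b|-2r}\,\CE_{n-2r}^{(2r)}(f),\qquad b\in\NN_0^3,\quad |b|\le s,
\end{equation}
where $c$ depends only on $r$ and $s$.
\end{thm}

For $s\le 2$ the condition on $n$ is just $n\ge 2r$. The cases $r=s=1$ and $r=s=2$ are the two
main theorems of \cite[Section 1.2]{X}, and the case $s\le2$, $r\ge s$ gives the corollary stated
after them. The finer estimates of \cite[Sections 14 and 16]{X} are recovered in
Subsection~\ref{sec:refined}.

\subsection{Main steps in the proof}
The error $g=f-S_n^{-s}f$ is a sum of Jacobi polynomials with parameters $(-s,-s,-s)$ and degrees
above $n$. Derivatives of such polynomials are orthogonal to all polynomials of slightly smaller
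degree with respect to ordinary weights (Lemma~\ref{lem:key}). This is immediate for large
parameters, and it persists because the integrals involved are rational in the parameters. It
gives
$$
  [g]_s=\CE_{n-2s}^{(2s)}(f)\qquad\hbox{and}\qquad \|D^bg\|=E_{n+|b|-3s}(D^bg)_\zero .
$$
So the error is itself an error of best approximation, and the classical Jackson inequality,
iterated with the help of \eqref{eq:square}, bounds it by $c\,n^{|b|-2s}[g]_s$.

Several ingredients are known. The operators for $s\le2$, the quantity $\CE_N^{(2r)}$ and the
commutation behind the first identity above are Xu's \cite{X}. The monic eigenfunctions of
Section~\ref{sec:jac} are classical \cite{DX} and were used for singular parameters in \cite{AX}.
A precursor of Lemma~\ref{lem:key}, for the Rodrigues polynomials and without derivatives, is in
\cite[Section 2.3]{AX}. The proof of the Jackson inequality by eigenvalues is that of Braess and
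Schwab \cite{BS}, and the form we use is in \cite{X,FKX}. Working with spaces of orthogonal
polynomials instead of bases is also Figueroa's approach on the ball \cite{F1,F2}. What we add is
Lemma~\ref{lem:key} and the reduction of the Sobolev estimates to the Jackson inequality. All of
these facts are proved below.

\subsection{Organization of the paper}
Section~\ref{sec:jac} contains the properties of the Jacobi polynomials, and Section~\ref{sec:sob}
identifies the partial sums. The Jackson inequality is proved and iterated in
Section~\ref{sec:jackson}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Jacobi polynomials on the triangle}\label{sec:jac}

\subsection{The differential operator and its eigenfunctions}
For $a\in\RR^3$ let
$$
   \CL_au=\varpi_a^{-1}\sum_{k=1}^3D_k\big(\varpi_{a+\one-e_k}D_ku\big).
$$
If $h$ is a homogeneous polynomial of degree $m$ in $(x,y)$, expanding and using Euler's identity
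gives $\CL_ah=-\lambda_m^ah+A_ah$, where
$$
  \lambda_m^a=m(m+|a|+2),\qquad A_a=x\partial_1^2+y\partial_2^2+(a_1+1)\partial_1+(a_2+1)\partial_2 .
$$
Suppose $m+|a|+2>0$. Then $\lambda_m^a-\lambda_{m-j}^a=j(2m-j+|a|+2)>0$ for $1\le j\le m$. Since $A_a$
lowers the degree by one, the polynomial
\begin{equation}\label{eq:monic}
  P_h^a=\sum_{j=0}^mh_j,\qquad h_0=h,\qquad h_j=-\frac{A_ah_{j-1}}{j(2m-j+|a|+2)},
\end{equation}
satisfies $\CL_aP_h^a=-\lambda_m^aP_h^a$. Let $\CV_m^a$ be the space of all these $P_h^a$, so that
$\Pi_m=\Pi_{m-1}\oplus\CV_m^a$. We set $\CV_m^a=\{0\}$ for $m<0$.

\begin{lem}\label{lem:classical}
Let $a\in\NN_0^3$ and $P\in\CV_m^a$. Then $\CV_m^a$ is the orthogonal complement of $\Pi_{m-1}$ in $\Pi_m$
for $\la\cdot,\cdot\ra_a$, and
\begin{equation}\label{eq:classical}
  D_kP\in\CV_{m-1}^{a+\one-e_k},\qquad \sum_{k=1}^3\|D_kP\|_{a+\one-e_k}^2=\lambda_m^a\|P\|_a^2 .
\end{equation}
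\end{lem}

\begin{proof}
The derivative $D_k$ is tangent to the side $x_k=0$, and $\varpi_{a+\one-e_k}$ vanishes on the other two
sides. Hence, for polynomials $u$ and $q$,
\begin{equation}\label{eq:parts}
  \la D_ku,q\ra_{a+\one-e_k}=-\big\la u,\varpi_a^{-1}D_k(\varpi_{a+\one-e_k}q)\big\ra_a .
\end{equation}
It follows that $\sum_k\la D_ku,D_kv\ra_{a+\one-e_k}=-\la u,\CL_av\ra_a$, which gives the identity in
\eqref{eq:classical}. It also shows that $\CL_a$ is symmetric, so the spaces $\CV_m^a$ are mutually
orthogonal, their eigenvalues being distinct. Finally, $\varpi_a^{-1}D_k(\varpi_{a+\one-e_k}q)$ is a
polynomial of degree at most $\deg q+1$, so \eqref{eq:parts} with $u=P$ vanishes for $\deg q<m-1$.
\end{proof}

\subsection{Negative parameters}
Fix $s\in\NN$. For $m\ge3s-1$ the space $\CV_m^{-s}:=\CV_m^{-s\one}$ is defined. Moreover, by
\eqref{eq:monic}, the coefficients of $P_h^{(t-s)\one}$ are rational functions of $t$ with no pole in
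$[0,\infty)$.

To treat boundary terms at the same time, we extend the notation $\la u,v\ra_a$ to all $a\in\ZZ^3$ with
$a\ge-\one$ and $a\ne-\one$. It denotes the integral of $uv\prod_{a_k\ge0}x_k^{a_k}$ over the face
$\{x_k=0\hbox{ whenever }a_k=-1\}$ of $\triangle$. A side is parametrized by $[0,1]$, and the integral over
a vertex is the value there. In all cases the beta integral gives
\begin{equation}\label{eq:beta}
  \frac{\la\varpi_\nu,1\ra_a}{\la1,1\ra_a}
   =\frac{(a_1+1)_{\nu_1}(a_2+1)_{\nu_2}(a_3+1)_{\nu_3}}{(|a|+3)_{|\nu|}},\qquad \nu\in\NN_0^3,
\end{equation}
where $(z)_j=z(z+1)\cdots(z+j-1)$.

\begin{lem}\label{lem:key}
Let $m\ge3s-1$, $P\in\CV_m^{-s}$ and $b\in\NN_0^3$. Let $a$ be as above, with $a\ge(|b|-s)\one-b$. Then
$$
  \la D^bP,q\ra_a=0\qquad\hbox{for every polynomial $q$ with}\quad \deg q<m+|b|-|a|-3s .
$$
\end{lem}

\begin{proof}
Write $P=P_h^{-s\one}$ and put
$$
   R(t)=\frac{\la D^bP_h^{(t-s)\one},q\ra_{a+t\one}}{\la1,1\ra_{a+t\one}},\qquad t=0,1,2,\ldots.
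$$
By \eqref{eq:monic} and \eqref{eq:beta}, $R$ is the restriction of a rational function with no pole in
$[0,\infty)$. Let $t\ge s$. Iterating \eqref{eq:classical} gives $D^bP_h^{(t-s)\one}\in\CV_{m-|b|}^{a'}$,
where $a'=(t-s+|b|)\one-b\in\NN_0^3$. The vector $d=a+t\one-a'$ is nonnegative by hypothesis, and
$|d|=|a|+3s-2|b|$. Thus $q\varpi_d$ is a polynomial of degree less than $m-|b|$, and the numerator of
$R(t)$ is $\la D^bP_h^{(t-s)\one},q\varpi_d\ra_{a'}=0$. A rational function with infinitely many zeros
vanishes identically, so $R(0)=0$.
\end{proof}

\section{Sobolev orthogonality with parameters $(-s,-s,-s)$}\label{sec:sob}

\begin{defn}
An inner product on the polynomials is of type $s$ if it is a positive linear combination of some
of the following forms, in which $b\in\NN_0^3$:
\begin{enumerate}
\item[(I)] $\la D^bf,D^bg\ra_{(|b|-s)\one-b}$, where $b\le s\one$ and $|b|\in\{2s-1,2s\}$;
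\item[(II)] $D^bf(v_k)\,D^bg(v_k)$, where $b\le(s-1)\one$ and $b_k=0$.
\end{enumerate}
\end{defn}

The inner products $\la\cdot,\cdot\ra^J_{-s,-s,-s}$ that define $S_n^{-s,-s,-s}$ in
\cite[Sections 7 and 10]{X} are of type $s$. When their nested definitions are written out, they
consist of the following terms.
\begin{itemize}
\item For $s=1$: the forms (I) with $D^b=D_2D_3,\ D_1D_3,\ D_3,\ D_1$, and the form (II) with $f(v_3)$.
\item For $s=2$: the forms (I) with
$$
 D^b=D_2^2D_3^2,\quad D_1D_2D_3^2,\quad D_1^2D_3^2,\quad D_2D_3^2,\quad D_1D_3^2,\quad D_1^2D_3,\quad D_1^2D_2,
$$
and the forms (II) with $D_2f(v_1)$, $D_3f(v_1)$, $f(v_2)$, $D_3f(v_2)$, $D_1D_3f(v_2)$ and $D_1D_2f(v_3)$.
\end{itemize}

For every $s$, the sum of all forms (I) and (II) is an inner product of type $s$. Indeed, if the forms
(I) vanish for $g=f$, then $[f]_s=0$, so $f=\sum_{|\nu|=2s-1}c_\nu\varpi_\nu$. If $f\ne0$, choose $\nu$
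with $c_\nu\ne0$ whose largest entry is as large as possible. By symmetry let that entry be $\nu_3$.
Then $\nu_1,\nu_2<s$ and $\partial_1^{\nu_1}\partial_2^{\nu_2}f(v_3)=\nu_1!\,\nu_2!\,c_\nu\ne0$, so one of the
forms (II) is positive.

Let $S_n^{-s}$ be the $n$-th Fourier partial sum for an inner product of type $s$, that is, the
orthogonal projection onto $\Pi_n$. For now it acts on polynomials; functions in $\CW_2^{2s}$ are
treated in Subsection~\ref{sec:density}.

\begin{prop}\label{prop:sob}
For $m\ge3s-1$, the space $\CV_m^{-s}$ is orthogonal to $\Pi_{m-1}$ for each of the forms {\rm (I)} and
{\rm (II)}. Consequently, for $n\ge3s-2$ and every polynomial $f$,
\begin{equation}\label{eq:tail}
  f-S_n^{-s}f\in\CV_{>n}^{-s}:=\bigoplus_{m>n}\CV_m^{-s},
\end{equation}
and $S_n^{-s}$ is the same for all inner products of type $s$.
\end{prop}

\begin{proof}
Let $P\in\CV_m^{-s}$. For (I), Lemma~\ref{lem:key} with $a=(|b|-s)\one-b$ gives $\la D^bP,q\ra_a=0$ for
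$\deg q<m-|b|$. For (II), take $a_k=|b|$, the other two entries of $a$ equal to $-1$, and $q=1$. Since
$m+|b|-|a|-3s=m+2-3s>0$, the lemma gives $D^bP(v_k)=0$. The rest follows because the space of all
polynomials is $\Pi_n\oplus\CV_{>n}^{-s}$.
\end{proof}

\section{Approximation in $L^2(\varpi_a)$}\label{sec:jackson}

In this section $u$ is a polynomial and $a\in\NN_0^3$. Since $0\le x_k\le1$, the quantity $E_N(u)_a$ can
only increase when an entry of $a$ is lowered.

\begin{lem}\label{lem:jackson}
For $N\ge0$ and $l=1,2,3$,
\begin{align}
  E_N(u)_a&\le\frac1{N+1}\sum_{k=1}^3E_{N-1}(D_ku)_{a+\one-e_k},\label{eq:J1}\\
  E_N(D_lu)_a&\le\frac2{N+1}\sum_{k\ne l}E_{N-1}(Q_ku)_{a+e_k}.\label{eq:J2}
\end{align}
\end{lem}

\begin{proof}
Write $u=\sum_m u_m$ with $u_m\in\CV_m^a$. By Lemma~\ref{lem:classical},
$$
  \sum_kE_{N-1}(D_ku)_{a+\one-e_k}^2=\sum_k\sum_{m>N}\|D_ku_m\|_{a+\one-e_k}^2
   =\sum_{m>N}\lambda_m^a\|u_m\|_a^2\ge(N+1)^2E_N(u)_a^2,
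$$
which implies \eqref{eq:J1}. For \eqref{eq:J2} we may take $l=1$. Applied to $D_1u$, the inequality
\eqref{eq:J1} bounds $(N+1)E_N(D_1u)_a$ by
$$
  E_{N-1}(D_1^2u)_{a+e_2+e_3}+E_{N-1}(Q_3u)_{a+e_1+e_3}+E_{N-1}(Q_2u)_{a+e_1+e_2}.
$$
Substitute $D_1^2=-Q_2-Q_3$, and lower the parameter in each term with $Q_k$ to $a+e_k$.
\end{proof}

\begin{prop}\label{prop:iterate}
Let $b\in\NN_0^3$, and let $\rho\ge|b|$ and $N\ge\max\{0,2\rho-|b|-1\}$ be integers. Then
$$
  E_N(D^bu)_a\le c_\rho\,(N+1)^{|b|-2\rho}\sum_dE_{N+|b|-2\rho}(Q^du)_{a+d},
$$
where the sum is over $d\in\NN_0^3$ with $|d|=\rho$ and $d+b\le\rho\one$.
\end{prop}

\begin{proof}
Apply \eqref{eq:J1} $\rho-|b|$ times, lowering the parameter back to $a$ each time. This leaves terms
with $\rho$ factors $D_l$. Then apply \eqref{eq:J2} $\rho$ times, once to each factor. A factor $D_l$ is
replaced by some $Q_k$ that contains it, so the resulting monomials $Q^d=D^{\rho\one-d}$ contain $D^b$.
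There are $2\rho-|b|$ steps, and the $i$-th contributes at most $2/(N+2-i)\le2i/(N+1)$.
\end{proof}

\section{Approximation by $S_n^{-s}f$ and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $S_n=S_n^{-s}$. The constants $c$ depend only on $r$ and $s$.

\subsection{The estimate for polynomials}
Let $f$ be a polynomial, $n\ge\max\{2s,3s-2\}$ and $|b|\le s$. By \eqref{eq:tail}, the error $g=f-S_nf$
belongs to $\CV_{>n}^{-s}$.

\smallskip
\emph{Step 1.} Let $|a|=s$. Since $Q^a=D^{s\one-a}$, Lemma~\ref{lem:key} shows that $Q^ag$ is orthogonal
to $\Pi_{n-2s}$ in $L^2(\varpi_a)$. As $Q^aS_nf\in\Pi_{n-2s}$, we obtain
\begin{equation}\label{eq:top}
   \|Q^ag\|_a=E_{n-2s}(Q^af)_a,\qquad\hbox{and so}\qquad [g]_s=\CE_{n-2s}^{(2s)}(f).
\end{equation}

\emph{Step 2.} Let $n\ge5s$. Lemma~\ref{lem:key} with $a=\zero$ shows that $D^bg$ is orthogonal to
$\Pi_{n+|b|-3s}$ in $L^2$. Hence Proposition~\ref{prop:iterate} with $\rho=s$ gives
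\begin{equation}\label{eq:low}
   \|D^bg\|=E_{n+|b|-3s}(D^bg)_\zero\le c\,n^{|b|-2s}\sum_{|d|=s,\ d+b\le s\one}\|Q^dg\|_d .
\end{equation}
With \eqref{eq:top}, this is \eqref{eq:main} for $r=s$.

\smallskip
\emph{Step 3.} Let $n<5s$, and write $g=(f-S_{5s}f)+w$. Step 2 bounds the first term. The polynomial $w$
lies in the finite dimensional space $\CV_{>n}^{-s}\cap\Pi_{5s}$, which meets $\Pi_{2s-1}$ only in $0$. So
$[\,\cdot\,]_s$ is a norm on this space, and \eqref{eq:top} gives
$\|D^bw\|\le c\,[w]_s\le2c\,\CE_{n-2s}^{(2s)}(f)$. Thus \eqref{eq:main} holds for $r=s$ and all the stated $n$.

\smallskip
\emph{Step 4.} Let $r>s$ and $n\ge2r$. Apply Proposition~\ref{prop:iterate} to each $u=Q^af$, $|a|=s$, with
$b=\zero$, $\rho=r-s$ and $N=n-2s$. Since $N+1\ge n/(2s)$, this gives
\begin{equation}\label{eq:higher}
   \CE_{n-2s}^{(2s)}(f)\le c\,n^{2s-2r}\,\CE_{n-2r}^{(2r)}(f),
\end{equation}
and \eqref{eq:main} is proved for polynomials.

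\subsection{Passage to $\CW_2^{2r}$}\label{sec:density}
Polynomials are dense in $\CW_2^{2r}$, by the usual dilation argument. Let $\tau$ be the dilation with
ratio $\theta<1$ about the centroid of $\triangle$. Since $x_k\circ\tau\ge\theta x_k$, we have
$\|u\circ\tau\|_a^2\le\theta^{-|a|-2}\|u\|_a^2$. As continuous functions are dense in $L^2(\varpi_a)$, it
follows that $u\circ\tau\to u$ in this space when $\theta\to1$. Therefore $f\circ\tau\to f$ in $\CW_2^{2r}$.
The functions $f\circ\tau$ and $Q^a(f\circ\tau)$, $|a|=r$, are square integrable in a neighborhood of
$\triangle$. So $f\circ\tau$ can be approximated by its mollifications, and these by polynomials in
$C^{2r}(\triangle)$.

By the estimate for polynomials, $f\mapsto f-S_nf$ is bounded from the norm of $\CW_2^{2r}$ to that of
$W_2^s$. Since $\Pi_n$ is finite dimensional, $S_n$ has a unique continuous extension to $\CW_2^{2r}$.
Hence $\CW_2^{2r}\subset W_2^s$, and both sides of \eqref{eq:main} are continuous on $\CW_2^{2r}$, so the
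inequality holds there. Also, $[f]_s\le[f-S_nf]_s+[S_nf]_s$, together with \eqref{eq:top} and
\eqref{eq:higher}, shows that $\CW_2^{2r}$ embeds continuously in $\CW_2^{2s}$. The extension therefore does
not depend on $r$.

It remains to see that the extension is still the Fourier partial sum. Let $B$ be one of the forms (I)
and (II), and let $q\in\Pi_n$. By Proposition~\ref{prop:sob}, $B(f,q)=B(S_nf,q)$ for polynomials $f$. So
$f\mapsto B(f,q)$ extends uniquely to a continuous functional on $\CW_2^{2s}$. As usual for traces, this
extension is the meaning of the boundary terms in the Fourier coefficients of $f\in\CW_2^{2s}$; for
$f\in W_2^{2s}$ it agrees with the ordinary traces and point values, by density of polynomials. The identity
$B(f-S_nf,q)=0$ holds by continuity, so $S_nf$ is the $n$-th Fourier partial sum of $f$. The proof of
Theorem~\ref{thm:main} is complete. \qed

\subsection{Refined estimates}\label{sec:refined}
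This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same lemmas give the finer
estimates of \cite[Sections 14 and 16]{X}. Let $T=D_1D_2D_3$.

\begin{prop}
If $f\in\CW_2^2$ and $n\ge2$, then
$$
  \|D_l(f-S_n^{-1}f)\|\le\frac2{n-1}\sum_{k\ne l}E_{n-2}(Q_kf)_{e_k},\qquad l=1,2,3 .
$$
If $f\in\CW_2^4$, $n\ge4$, $b\in\{0,1\}^3$ and $|b|\le2$, then
$$
  \|D^b(f-S_n^{-2}f)\|\le c\,n^{|b|-3}E_{n-3}(Tf)_\zero+c\,n^{|b|-4}\sum_{k:\,b_k=0}E_{n-4}(Q_k^2f)_{2e_k}.
$$
\end{prop}

\begin{proof}
Suppose first that $f$ is a polynomial, and let $g=f-S_nf$. For $s=1$, Lemma~\ref{lem:key} gives
$\|D_lg\|=E_{n-2}(D_lg)_\zero$, and we apply \eqref{eq:J2} and \eqref{eq:top}.

Let $s=2$ and $P=P_h^{-2\cdot\one}\in\CV_m^{-2}$, $m\ge5$. We claim that
\begin{equation}\label{eq:single}
   \|D^bP\|\le c\,m^{|b|-4}\sum_{|d|=2,\ d+b\le2\cdot\one}\|Q^dP\|_d .
\end{equation}
For $m>10$ this is \eqref{eq:low}. For $m\le10$, the dimension being finite, it suffices to show that
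$D^bP=0$ when the sum vanishes. In that case Proposition~\ref{prop:iterate} with $N=3-|b|$ gives
$D^bP\in\Pi_{3-|b|}$, so $D^bh=0$. For integers $t\ge2$, the polynomial $D^bP_h^{(t-2)\one}$ then has degree
less than $m-|b|$ and lies in some $\CV_{m-|b|}^{a'}$, so it is zero. By rationality it is also zero for
$t=0$, which proves \eqref{eq:single}.

Lemma~\ref{lem:key} gives $TP\in\CV_{m-3}^\zero$. So, by \eqref{eq:classical}, the mixed terms in
\eqref{eq:single} satisfy
$$
  \|Q_iQ_jP\|_{e_i+e_j}=\|D_kTP\|_{\one-e_k}\le m\|TP\|,\qquad \{i,j,k\}=\{1,2,3\}.
$$
Now write $g=\sum_{m>n}P_m$ with $P_m\in\CV_m^{-2}$. By Lemma~\ref{lem:key}, $D^bP_m$ and $D^bP_{m'}$ are
orthogonal in $L^2$ when $|m-m'|\ge7$. Hence $\|D^bg\|^2\le7\sum_m\|D^bP_m\|^2$. The same lemma gives
$$
  \sum_m\|TP_m\|^2=E_{n-3}(Tf)_\zero^2,\qquad \sum_m\|Q_k^2P_m\|_{2e_k}^2=E_{n-4}(Q_k^2f)_{2e_k}^2,
$$
and the second estimate follows. Finally, \eqref{eq:J1} gives $\|Tg\|=E_{n-3}(Tg)_\zero\le[g]_2$, so $T$ is
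bounded from $\CW_2^4$ to $L^2$. Both estimates now extend by density.
\end{proof}

\end{document}
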